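\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\bU}{\mathbf U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}

\title{Constant $Q$-curvature metrics without the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $(M^n,g)$ be closed and $n>2k\ge4$. We prove that $[g]$ contains a metric of positive $Q$-curvature of order $2k$ if and only if, after finitely many points are deleted, it contains a complete metric of constant positive $Q$-curvature. No maximum principle, positive mass or nondegeneracy is assumed, and both conditions hold whenever the GJMS operator is positive. Deleting points is in general necessary, even under the strongest of the conjectured positivity hypotheses. For $7\le n\le14$ we construct closed manifolds on which the $Q$-curvatures and the GJMS operators of orders two, four and six are all positive, but no conformal metric has constant $Q^{(6)}$. For $n=14$ this happens on an open set of metrics.
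\end{abstract}
\maketitle

\section{Introduction}

The Yamabe problem of order $2k$ asks for a conformal metric of constant $Q$-curvature. Let $(M^n,g)$ be closed and connected, with $n>2k$, and put
\[
s=n-2k,\qquad \sigma=\frac s2,\qquad p=\frac{n+2k}{n-2k}.
\]
The GJMS operator $P_{2k,g}$ has principal part $(-\Delta_g)^k$, and $P_{2k,g}(1)=\sigma Q^{(2k)}_g$. Up to scale, the conformal metrics of constant positive $Q^{(2k)}$ are the metrics $u^{4/s}g$ with
\begin{equation}\label{eq:main}
P_{2k,g}u=u^p,\qquad u>0 .
\end{equation}
We write $P_{2k,g}>0$ if its quadratic form is positive definite.

For $k=1$, positive scalar curvature implies that \eqref{eq:main} is solvable; see \cite{LP}. For $k=2$, Gursky and Malchiodi \cite{GM} reached the same conclusion when $Q^{(2)}_g>0$ and $Q^{(4)}_g>0$, by way of a strong maximum principle. Their hypotheses were refined in \cite{HY,GHL,Li}.

For $k\ge3$, the general existence theorems of Mazumdar--V\'etois \cite{MV} and Mazumdar--Ndiaye \cite{MN} assume that the Green function is positive. So do the compactness theorems in \cite{MP,GKW}. Andrade, Piccione and Wei \cite[Conjecture~1]{APW} conjectured that positivity of $Q^{(6)}$ and of the lower-order Yamabe invariants forces a positive Green function, and hence a metric of constant $Q^{(6)}$. Case and Gover \cite{CG} proposed the analogous maximum principle at every order. Gong, Li and Wei \cite{GLW} disproved the maximum principle on a product $\mathbb S^2\times\mathbb S^5$. Their example has constant $Q^{(6)}$, so it leaves open the question behind the conjectures: what does positive $Q$-curvature imply about \eqref{eq:main}?

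Our first theorem answers this at every order. Let $W$ be the Weyl tensor. A point $x$ is of \emph{type I} if $s\ge4$ and $W(x)\neq0$. It is of \emph{type II} if $s\le3$ or if $W$ vanishes near $x$. The points of either type form an open dense set $\cG$.

\begin{theorem}\label{thm:A}
Let $(M^n,g)$ be closed and connected, with $n>2k\ge4$. The following are equivalent.
\begin{enumerate}
\item[(i)] Some metric in $[g]$ has $Q^{(2k)}>0$.
\item[(ii)] For some finite set $X$, there is a complete metric on $M\setminus X$, conformal to $g$, with constant positive $Q^{(2k)}$.
\item[(iii)] There is $\delta_0>0$ such that, for every finite $\delta_0$-dense set $X\subset\cG$, equation \eqref{eq:main} has infinitely many solutions on $M\setminus X$ for which $d(\cdot,X)^\sigma u$ lies between two positive constants.
\end{enumerate}
These conditions hold whenever $P_{2k,g}>0$.
\end{theorem}

The second theorem shows that $X$ cannot always be taken empty. It also disproves the existence conclusion of \cite[Conjecture~1]{APW}: the existence theorem of Gursky and Malchiodi does not extend to order six.

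\begin{theorem}\label{thm:B}
For each $7\le n\le14$ there is a closed manifold $(M^n,g)$ with
\[
Q^{(2i)}_g>0\quad\text{and}\quad P_{2i,g}>0\qquad(i=1,2,3)
\]
such that no metric in $[g]$ has constant $Q^{(6)}$. For $n=14$ the same is true of every metric in a $C^\infty$ neighborhood of $g$.
\end{theorem}

Solutions with prescribed isolated singularities go back to Schoen \cite{Schoen} and Mazzeo--Pacard \cite{MaP}, for $k=1$ on the sphere. Fractional and higher orders on the sphere were treated in \cite{ADGW,AWY}. For $k=2$, Delaunay ends were attached in \cite{ACD} to a metric that already has constant $Q$-curvature, under nondegeneracy and Weyl vanishing assumptions. Hyder and Sire \cite{HS} treated singular submanifolds under the hypotheses of \cite{GM}. On closed manifolds, obstructions coming from the kernel of $P_{2k,g}$ appear in \cite{CGJP}. They do not apply to a positive operator.

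The mechanism behind Theorem \ref{thm:A} is that no single Green function has to be positive. One positive combination of Green functions is enough. Call $X=\{x_1,\dots,x_N\}\subset\cG$ \emph{admissible} if no nonzero element of $\ker P_{2k,g}$ vanishes on $X$, and there is a function $\Gamma$ with
\[
\Gamma>0,\qquad P_{2k,g}\Gamma=\sum\beta_i\delta_{x_i},\qquad \beta_i>0,
\]
whose regular part $H_i$ is positive at each $x_i$ of type II. The regular part is the constant term of the expansion of $\Gamma$ at $x_i$; see \eqref{eq:H}.

\begin{proposition}\label{prop:glue}
If $X$ is admissible, then \eqref{eq:main} has infinitely many solutions on $M\setminus X$ for which $d(\cdot,X)^\sigma u$ lies between two positive constants.
\end{proposition}

\begin{remark}
The solutions are infinite towers of bubbles, as in \cite{Schoen,ADGW,AWY}. Here the Weyl tensor need not vanish at the punctures: at a point of type I it is what determines the neck size. If the Green function is positive, every nonempty finite set of type I points is admissible.
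\end{remark}

\begin{remark}
Theorem \ref{thm:B} starts from the observation of \cite{GLW} that on a product a nonconstant mode of $P_6$ can lie as low as the constant mode. We make no claim about other orders or dimensions in that theorem. Nor do we estimate the least number of points needed in Theorem \ref{thm:A}.
\end{remark}

\section{Geometric formulas and the family of bubbles}

We write $P=P_{2k,g}$. Let $I$ be convolution with the fundamental solution $c_0|z|^{-s}$ of $(-\Delta)^k$. The standard bubble $\bU=\alpha(1+|z|^2)^{-\sigma}$ satisfies $\bU=I(\bU^p)$, so $\alpha=c_0\fa$, where $\fa=\int\bU^p$. It is nondegenerate:
\begin{equation}\label{eq:nondeg}
\int\bU^p|\varphi|<\infty,\quad \varphi=I(p\bU^{p-1}\varphi)
\quad\Longrightarrow\quad
\varphi\in\operatorname{span}\{\sigma\bU+z\cdot\nabla\bU,\ \partial_1\bU,\dots,\partial_n\bU\}.
\end{equation}
Indeed, $\varphi/\bU$ lifts to an $L^1$ eigenfunction of the GJMS operator of $\mathbb S^n$, and its eigenvalue is that of the first spherical harmonics.

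Iterating the parametrix $c_0d^{-s}$ gives kernels $K$ and $S$ such that
\begin{equation}\label{eq:param}
v=K(Pv)+Sv,\qquad |K-c_0d^{-s}|\le Cd^{1/2-s},\qquad |S|\le C,
\end{equation}
uniformly for $g$ in $C^\infty$-compact sets. Let $\Pi$ be the orthogonal projection onto $\ker P$ and let $G=(P+\Pi)^{-1}$. The kernel of $G$ is symmetric, is continuous off the diagonal, and obeys the same bound as $K$. In particular $K,G\ge-C$. If $r$ is the distance to a point and $0<a<s$, then
\begin{equation}\label{eq:conv}
\int_M d(x,y)^{-s}(\lambda+r(y))^{a-n}\,dy\le C(\lambda+r(x))^{a-s}.
\end{equation}

Let $g_\xi=\Lambda_\xi^{4/s}g$ be conformal normal at $\xi$ to high order \cite{LP}. We take it smooth in $\xi$, with $\Lambda_\xi(\xi)=1$ and $d\Lambda_\xi(\xi)=0$. Near a point of type II with $s\ge4$ we instead take $g_\xi$ flat, with $\Lambda_\xi(\xi)=1$. Let $\rho_\xi$ be smooth, equal to $d_{g_\xi}(\cdot,\xi)^2$ near $\xi$ and positive elsewhere. Define
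\[
U=U_{\xi,\lambda}=\alpha\Lambda_\xi\Big(\frac{\lambda}{\lambda^2+\rho_\xi}\Big)^\sigma,\qquad
Z^0=-\lambda\partial_\lambda U,\qquad Z^j=\lambda\partial_{\xi^j}U\quad(1\le j\le n),
\]
\[
\cE=PU-U^p,\qquad \cE^j=PZ^j-pU^{p-1}Z^j .
\]
Let $e(\lambda)$ be $\lambda^s$ if $s\le3$, $\lambda^4|\log\lambda|$ if $s=4$, and $\lambda^4$ if $s\ge5$.

\begin{lemma}\label{lem:weyl}
With $r=d(\cdot,\xi)$, we have $|\cE|+|\cE^j|\le C\lambda^\sigma(\lambda+r)^{4-n}$, so $\int U|\cE|\le Ce(\lambda)$. In the flat case $|\cE|+|\cE^j|\le C\lambda^\sigma$. If $s\ge4$, there is $c_1=c_1(n,k)>0$ such that, as $\lambda\to0$,
\[
\int Z^0\cE=\big(c_1|W(\xi)|^2+o(1)\big)e(\lambda),\qquad \int Z^j\cE=o(e(\lambda))\quad(j\ge1).
\]
The estimates are locally uniform in $\xi$ and $g$.
\end{lemma}

\begin{proof}
In normal coordinates for $g_\xi$, expand its GJMS operator as $(-\Delta)^k+\mathcal P_2+\mathcal P_3+\cdots$, where $\mathcal P_i$ raises homogeneity by $i-2k$. The terms $\mathcal P_2$ and $\mathcal P_3$ are $O(n)$-equivariant and linear in the curvature and its first derivative. On radial functions they therefore involve only $R$, $\mathrm{Ric}(x,x)$, $\nabla_xR$ and $\nabla_x\mathrm{Ric}(x,x)$ at $\xi$. All of these vanish. Thus, in this gauge,
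\[
\cE=\mathcal P_4U+O\big(\lambda^\sigma(\lambda+r)^{5-n}\big).
\]
This holds for every $\xi$ and can be differentiated in $\xi$ and $\lambda$, which gives the pointwise bounds. In the flat case $\cE=0$ near $\xi$.

For $s\ge4$, the energy expansion of Mazumdar and V\'etois \cite[Proposition~2.1]{MV} says that $\int U\cE=-(c|W(\xi)|^2+o(1))e(\lambda)$ with $c(n,k)>0$. The leading coefficient depends only on $\mathcal P_4$. We pass to $Z^0$ as in \cite{MP}. For $s\ge5$, the operator $\mathcal P_4$ is symmetric and $\int_{\mathbb R^n}U\mathcal P_4U$ is a multiple of $\lambda^4$; differentiate in $\lambda$. For $s=4$, use $Z^0=-2U+O(\lambda^2(\lambda+r)^{-2}U)$. In both cases $\int Z^0\cE=-2\int U\cE+o(e)$.

For $j\ge1$ and $s\ge5$, the leading integrand is odd. For $s=4$, the bound $|Z^j|\le C\lambda U/(\lambda+r)$ gives $O(\lambda^4)$.
\end{proof}

Put $\widetilde U=G(U^p)=U-G(\cE+\Pi U)$ and $\widetilde Z^j=G(pU^{p-1}Z^j)$. By the lemma and \eqref{eq:conv},
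\begin{equation}\label{eq:tilde}
|\widetilde U-U|+|\widetilde Z^j-Z^j|\le
\begin{cases}C(\lambda+r)^3U&\text{near a point of type I},\\ C\lambda^\sigma&\text{near a point of type II},\end{cases}
\end{equation}
where the cases refer to the position of $\xi$. In type II, $\lambda^{-\sigma}\cE$ is bounded in $L^q$ for some $q>n/2k$. Hence $(\widetilde U-U)/(\fa\lambda^\sigma)$ converges uniformly to $G(\cdot,\xi)-c_0\Lambda_\xi\rho_\xi^{-\sigma}$, and this limit is jointly continuous. Call its value at $\xi$ the mass $m(\xi)$. With $\Gamma_0=\Pi\Gamma$, we have $\Gamma=\sum\beta_iG(\cdot,x_i)+\Gamma_0$, and the regular part is
\begin{equation}\label{eq:H}
H_i=\beta_im(x_i)+\sum_{j\ne i}\beta_jG(x_i,x_j)+\Gamma_0(x_i).
\end{equation}

\section{Bubble towers and the gluing construction}

This section proves Proposition \ref{prop:glue}. We use towers of a finite length $L$ and let $L\to\infty$ at the end. We first fix a small $\delta>0$ and then let $t\to0$. Constants are independent of $\delta$, $t$, $L$ and the parameters below. Terms $o(1)$ tend to zero with $t$, uniformly in $L$ and the parameters.

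\subsection*{Step 1: the approximate solution}
Put $\fc=\sigma\alpha\fa$ and define $\eps_i$ by
\[
\fc\,\eps_i=c_1|W(x_i)|^2\,e\big((t\beta_i/\fa)^{1/\sigma}\big)\quad\text{(type I)},\qquad
\fc\,\eps_i=\sigma t^2\beta_iH_i\quad\text{(type II)}.
\]
Thus $t^2\le C\eps_i$, and $t^2=o(\eps_i)$ in type I. The parameters are
\[
\psi\in\ker P,\quad \sum\psi(x_i)^2\le\delta^2,\qquad
\eps_{i,l}\in[\eps_i/2,2\eps_i],\quad |\zeta_{i,l}|\le\delta\quad(0\le l<L).
\]
We set $\zeta_{i,L}=0$. Let $U_{i,l}$, $0\le l\le L$, be the bubble with scale and center given by
\[
\fa\lambda_{i,0}^\sigma=t(\beta_i+\psi(x_i)),\qquad
\lambda_{i,l+1}^\sigma=\eps_{i,l}\lambda_{i,l}^\sigma,\qquad
\xi_{i,l}=\exp_{x_i}(\lambda_{i,l}\zeta_{i,l}).
\]
Fix disjoint small balls $B_i$ about the $x_i$ and let $r=d(\cdot,X)$. Define
\[
V=\sum U_{i,l},\qquad u_0=\sum\widetilde U_{i,l}+t\Gamma_0,\qquad v=r^\sigma V .
\]
Our weight is $\omega=\min\{V,\sqrt{\eps_i}\,r^{-\sigma}\}$ in $B_i$, and $\omega=t$ elsewhere. We use the norm $\|w\|=\sup|w|/\omega$. Inside a given $B_i$ we drop the index $i$, so that $\eps=\eps_i$ and $\eps_l=\eps_{i,l}$.

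With $\tau=-\log r$, we have $v_l:=r^\sigma U_l\asymp e^{-\sigma|\tau+\log\lambda_l|}$. The \emph{necks} $r_l=\sqrt{\lambda_l\lambda_{l+1}}$ cut $B_i$ into regions $D_0,\dots,D_L$, and $V\asymp U_l$ on $D_l$. An estimate holds \emph{on cores} if it holds on $\{v\ge\eta\}$ for each fixed $\eta>0$. On $D_l$ we have $V-U_l\le C\omega$, and this is $o(\omega)$ on cores.

From \eqref{eq:tilde} we obtain, in $B_i$,
\begin{equation}\label{eq:u0}
|u_0-V|+\sum_l|\widetilde Z^j_l-Z^j_l|\le C(\lambda_0+r)^{1/2}\omega .
\end{equation}
Indeed, in type I we have $\sigma\ge2$, so $v_l(\lambda_l+r)^3\le C\lambda_l^2(\lambda_l+r)$, while $\lambda_0^2\le C\sqrt\eps$. All other terms are $O(t)$. Away from $X$ we have $u_0/t=\Gamma+O(\delta)+o(1)$. Since $\Gamma>0$, it follows that $u_0\asymp V$ on $M$. Consequently
\begin{equation}\label{eq:err}
\Phi_0:=u_0^p-\sum U_{i,l}^p=O(V^{p-1}\omega)\ \text{ on }M,\qquad \Phi_0=o(V^{p-1}\omega)\ \text{ on cores}.
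\end{equation}

We claim that, for every $\eta>0$,
\begin{equation}\label{eq:K}
\int_{\{v\le\eta\}}d(x,y)^{-s}V^{p-1}\omega\,dy\le C(\eta^{p-1}+o(1))\,\omega(x),\qquad \int_MV^{p-1}\omega=o(t).
\end{equation}
Integrate first over spheres. The potential of $r^{-\sigma-2k}f(\tau)$ in $B_i$, multiplied by $r^\sigma$, is at most
\begin{equation}\label{eq:cyl}
C\int e^{-\sigma|\tau-\tau'|}f(\tau')\,d\tau' .
\end{equation}
Here $f=v^{p-1}\min\{v,\sqrt\eps\}$ on $\{v\le\eta\}$, so \eqref{eq:cyl} is at most $C\eta^{p-1}\sqrt\eps$. On the other hand, let $\gamma=\frac14\min\{1,p-1\}$. Then $f\le C\eps^\gamma\sum v_l^{p-2\gamma}$ with $p-2\gamma>1$, so \eqref{eq:cyl} is also at most $C\eps^\gamma v$. The same bound on $f$ shows that the total mass is $o(t)$, and this controls the contribution of the other balls. The claim follows.

In particular, $\|GF\|\le C$ if $|F|\le V^{p-1}\omega$. If in addition $F=o(V^{p-1}\omega)$ on cores, then $\|GF\|=o(1)$.

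\subsection*{Step 2: the projected equation}
Fix a smooth $\chi\ge0$, not identically zero, supported in $\{1<|z|<2\}$. Put $Y^j_l=\lambda_l^{-2k}\chi(x/\lambda_l)Z^j_l$ in normal coordinates at $x_i$. Given constants $c=(c^j_{i,l})$, write $\cR_l=\sum_jc^j_lY^j_l$, and let $\cR$ be the sum of these over all bubbles. For $h\in C(M)$, consider
\begin{equation}\label{eq:lin}
w=G(pu_0^{p-1}w+\cR)+h,\qquad \int wY^j_{i,l}=0\quad\text{for all }i,l,j.
\end{equation}
We claim that, for small $t$,
\begin{equation}\label{eq:linest}
\|w\|+\max|c_{i,l}|/\sqrt{\eps_i}\le C\|h\| .
\end{equation}

If not, take a sequence $t\to0$ along which the left side equals $1$ and $\|h\|\to0$. Choose any sequence of bubbles, and rescale $w$ to $\eps^{-1/2}\lambda_l^\sigma w(\lambda_lz)$. By \eqref{eq:cyl}, the sources outside $R^{-1}<|z|<R$ contribute $O(R^{-\sigma})+o(1)$ on compact subsets of $\mathbb R^n\setminus\{0\}$. So a subsequence converges to a function $\varphi$ with
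\[
|\varphi|\le C|z|^{-\sigma},\qquad \varphi=I\Big(p\bU^{p-1}\varphi+\sum\hat c^j\chi\mathbf Z^j\Big),\qquad \int\varphi\chi\mathbf Z^j=0 .
\]
Here $\bU$ is translated by $\lim\zeta_l$, the $\mathbf Z^j$ are the limits of the $Z_l^j$, and $\hat c=\lim c_l/\sqrt\eps$. Pairing with $p\bU^{p-1}\mathbf Z^j$ gives $\hat c=0$. Then \eqref{eq:nondeg} gives $\varphi=0$. Hence $c_l=o(\sqrt\eps)$ uniformly and $w=o(\omega)$ on cores. By \eqref{eq:K}, $\|w\|\to0$, a contradiction.

Since $L$ is finite, the Fredholm alternative and \eqref{eq:linest} make \eqref{eq:lin} uniquely solvable. On a small ball $\|w\|\le\eta_0$, the remainder $(u_0+w)^p-u_0^p-pu_0^{p-1}w$ is Lipschitz in $w$ pointwise, with constant $C\eta_0V^{p-1}$. By \eqref{eq:err}, \eqref{eq:K} and the contraction principle, there are $w$ and $c$, continuous in the parameters, such that $u=u_0+w$ satisfies
\begin{equation}\label{eq:proj}
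(P+\Pi)u=u^p+t\Gamma_0+\cR,\qquad \|w\|=o(1),\qquad c_l=o(\sqrt\eps).
\end{equation}
In particular $u\asymp V$. Elliptic estimates give $|\nabla^au|\le C_ar^{-a}V$ for $r\ge\lambda_L$.

\subsection*{Step 3: the multipliers}
Let $l<L$ and put $J^j_l=\int\cR_lZ^j_l$. The Gram matrix is uniformly invertible, so $|J_l|\asymp|c_l|$. Write $\Phi=u^p-\sum U_{i,m}^p$, which also satisfies \eqref{eq:err}, and $Z=Z^j_l$. Since $w=G(\Phi+\cR)$,
\begin{equation}\label{eq:test}
\int\cR\widetilde Z=\int pU_l^{p-1}Zw-\int\Phi\widetilde Z .
\end{equation}

At $\tau$-distance $d$ from a neck, on either side, $v\le C\sqrt\eps e^{\sigma d}$. The bubbles on the opposite side sum to at most $C\sqrt\eps e^{-\sigma d}$. Together with $v\le C$ and \eqref{eq:K}, this gives
\begin{gather*}
\int_{M\setminus D_l}\big(V^{p-1}\omega U_l+U_l^pV\big)+\int_{D_l}U_l\Big(\sum U_{i,m}^p-U_l^p\Big)=o(\eps),\\
\int_{D_l\cap\{v\le\eta\}}V^{p-1}\omega^2\le C\eta^{p-1}\eps .
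\end{gather*}
The first estimate lets us restrict \eqref{eq:test} to $D_l$. The second, with \eqref{eq:u0}, lets us replace $\widetilde Z$ by $Z$. It also disposes of the remainder in
\[
u^p=U_l^p+pU_l^{p-1}(u-U_l)+O\big(U_l^{p-2}(u-U_l)^2\big),
\]
because $u-U_l$ is $O(\omega)$ on $D_l$ and $o(\omega)$ on cores. Therefore
\begin{equation}\label{eq:J}
J^j_l=-\int_MpU_l^{p-1}Z^j_l\,(u_0-U_l)+o(\eps).
\end{equation}

We evaluate \eqref{eq:J} by rescaling at $\lambda_l$ and using dominated convergence. There are four kinds of term.
\begin{itemize}
\item The bubble $U_{l+1}$ rescales to $\eps_l\fa c_0|z|^{-s}$. Its contribution to $J_l^j$ is $-\fa\eps_l\mathbf Z^j(0)$.
\item The bubble $U_{l-1}$ rescales to the constant $\eps_{l-1}\alpha(1+|\zeta_{l-1}|^2)^{-\sigma}$. The integral $\int p\bU^{p-1}\mathbf Z^j$ is $-\sigma\fa$ for $j=0$ and zero otherwise. The remaining bubbles of the same tower contribute $O(\eps^2)$.
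\item In type II, all other terms of $u_0-U_l$ are $O(t)$ in $B_i$, so they are negligible for $l\ge1$. For $l=0$, by \eqref{eq:H}, they rescale to $t\lambda_0^\sigma$ times a constant $H_i+O(\delta)$.
\item In type I, the other towers and $t\Gamma_0$ contribute $O(t^2)=o(\eps)$. The terms $\widetilde U_m-U_m$ with $m\ne l$ contribute $o(\eps)$, by \eqref{eq:tilde}. The term $\widetilde U_l-U_l$ contributes
\[
\int\widetilde Z(\cE+\Pi U_l)=\int Z\cE+o(e(\lambda_l)).
\]
This is given by Lemma \ref{lem:weyl}, and it is $o(\eps)$ for $l\ge1$.
\end{itemize}
By the choice of $\eps$, and with the convention $\eps_{-1}=\eps$, we obtain for small $t$
\begin{equation}\label{eq:red}
J^0_l=\fc(\eps_{l-1}-\eps_l)+O(\delta\eps),\qquad
J^j_l=\frac{2\fc\,\eps_l\,\zeta^j_l}{(1+|\zeta_l|^2)^{\sigma+1}}+o(\eps)\quad(j\ge1).
\end{equation}

\subsection*{Step 4: a conservation law}
The errors in \eqref{eq:red} could accumulate along the tower. The Pohozaev identity prevents this. In normal coordinates at $x_i$, put $Du=\sigma u+x\cdot\nabla u$ and $\hat J_l=\int\cR_l\,Du\,dx$. Then $\hat J_l=J^0_l+O(\delta)|c_l|$. We claim that, uniformly in $l<L$,
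\begin{equation}\label{eq:sum}
\sum_{m\le l}\hat J_m=\fc(\eps-\eps_l)+O(\delta\eps).
\end{equation}
For $l\le n$ this follows from \eqref{eq:red}.

For $l>n$, recall that $Du\,((-\Delta)^ku-u^p)$ is a divergence. Let $\mathcal F(\varrho)$ be the corresponding flux through $|x|=\varrho$. It consists of a quadratic form in the derivatives of $u$ and a multiple of $\varrho\int_{|x|=\varrho}u^{p+1}$. We have $|Pu-(-\Delta)^ku|\le Cr^{2-2k}V$ and $|\Pi u-t\Gamma_0|\le Ct$. Also $r_n^2=o(\eps)$. So \eqref{eq:proj} gives
\[
\sum_{n<m\le l}\hat J_m=\mathcal F(r_n)-\mathcal F(r_l)+o(\eps).
\]
At a neck, by \eqref{eq:u0} and \eqref{eq:proj},
\[
\eps_l^{-1/2}r_l^\sigma u(r_lz)=\alpha(1+|\zeta_l|^2)^{-\sigma}+\fa c_0|z|^{-s}+o(1),
\]
with all derivatives near $|z|=1$. The quadratic flux of $a+bc_0|z|^{-s}$ equals $\sigma ab$. To see this, smooth the pole and integrate over a ball; the $b^2$ term is independent of the radius and tends to zero at infinity. The term in $u^{p+1}$ is $O(\eps^{(p+1)/2})$. Thus $\mathcal F(r_l)=\fc\eps_l+O(\delta\eps)$, and \eqref{eq:sum} follows.

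\subsection*{Step 5: conclusion}
For $\psi'\in\ker P$ we have $\sum\beta_i\psi'(x_i)=0$. Hence \eqref{eq:proj} and \eqref{eq:K} give
\begin{equation}\label{eq:ker}
\int(\Pi u-t\Gamma_0)\psi'=\int(u^p+\cR)\psi'=t\sum\psi(x_i)\psi'(x_i)+o(t)\|\psi'\|_\infty .
\end{equation}
The parameters range over a finite product of intervals and balls. Consider the quantities $-\sum_{m\le l}\hat J_m$, $(J^1_l,\dots,J^n_l)$ and $\Pi u-t\Gamma_0$. By \eqref{eq:sum}, \eqref{eq:red} and \eqref{eq:ker}, they point outward on the boundaries of the factors $\eps_l$, $\zeta_l$ and $\psi$, respectively. By Brouwer's theorem they have a common zero.

At this zero $c_l=0$ for all $l<L$, and $\Pi u=t\Gamma_0$. So $Pu=u^p$ outside the innermost balls $\{r\le2\lambda_L\}$. Keep $t$ fixed and let $L\to\infty$. For $r\ge\lambda_L$ we have $c\,t\le r^\sigma u\le C$. A subsequence therefore converges to a solution on $M\setminus X$ with the same bounds. Away from $X$ this solution is comparable to $t$, so letting $t\to0$ gives infinitely many solutions. \qed

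\section{Positivity of $Q^{(2k)}$ and proof of the first theorem}

\begin{lemma}\label{lem:coercive}
If $P>0$, there is a smooth $w>0$ with $Pw>0$.
\end{lemma}

\begin{proof}
Otherwise the subspace $\{(w,Pw)\}$ of $C(M)^2$ misses the open cone of positive pairs. By the Hahn--Banach theorem there are nonnegative measures $\mu$ and $\nu$, not both zero, with $P\nu=-\mu$. Thus $G\mu=-\nu\le0$.

Since $G\ge cd^{-s}-C$, the potential $\int d(\cdot,y)^{-s}d\mu(y)$ is essentially bounded. By lower semicontinuity it is bounded everywhere. So $\mu$ has finite energy, which means that $\mu\in H^{-k}$ and $\nu\in H^k$. Approximating $\nu$ by smooth nonnegative functions gives $\langle P\nu,\nu\rangle=-\langle\mu,\nu\rangle\le0$. Hence $\nu=0$ and $\mu=0$, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:A}}]
The last assertion is Lemma \ref{lem:coercive}. The metrics in (iii) have ends quasi-isometric to cylinders, so (iii) implies (ii).

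\emph{(i) implies (iii).} Let $w>0$ and $f=Pw>0$. Since $f\perp\ker P$, every nonzero element of $\ker P$ changes sign. Hence there is a finite set $X_0\subset\cG$ whose point evaluations positively span the dual of $\ker P$.

Choose finitely supported positive measures $\mu_j$ on $\cG$ that converge weakly to $f\,dv_g$. By splitting atoms into nearby ones, we arrange that each atom $\beta\delta_x$ has $\beta\le1/j$, and also $\beta|m(x)|\le1/j$ in type II. By adding positive masses of size $o(1)$ on $X_0$, we arrange that $\mu_j$ annihilates $\ker P$. Then $\Gamma_j=G\mu_j+\Pi w$ satisfies $P\Gamma_j=\mu_j$.

The kernel $G_T=\min\{G,T\}$ is continuous. So for $T$ large, and then $j$ large, we have $G_T\mu_j+\Pi w\ge\frac12\min w$ on $M$. It follows that $\Gamma_j>0$. By \eqref{eq:H}, its regular parts are at least $\frac12\min w-\beta(T+|m|)>0$. Thus the support of $\mu_j$ is admissible.

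Admissibility persists if the points are moved slightly, or if further points of $\cG$ are added with very small weights. In both cases a small change of the old weights restores orthogonality to $\ker P$. At a new point $x$ the regular part is close to $\Gamma(x)>0$. Every sufficiently dense finite subset of $\cG$ is therefore admissible, and Proposition \ref{prop:glue} applies.

\emph{(ii) implies (i).} Let $u$ solve \eqref{eq:main} on $M\setminus X$, with $u^{4/s}g$ complete. Take a standard cutoff $\eta$ that vanishes for $r<\varrho$ and equals $1$ for $r>2\varrho$. Testing with a high power $\eta^a$ gives
\[
\int u^p\eta^a\le C\Big(\int u^p\eta^a\Big)^{1/p}\big(1+\varrho^{\,n(1-1/p)-2k}\big).
\]
The exponent of $\varrho$ is positive. Hence $u\in L^p$, and the same estimate shows that the equation holds on $M$ in the sense of distributions. So $u=G(u^p)+\Pi u$.

By completeness, $\int_0u^{1/\sigma}dr=\infty$ along each ray into a point $x\in X$. H\"older's inequality then gives $\int_0u^pr^{2k-1}dr=\infty$ on each ray. Thus $G(u^p)(x)=+\infty$. Since $G\ge-C$, Fatou's lemma shows that $u\to\infty$ at $X$.

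Let $f_j$ be a smooth truncation of $u^p$ at height $j$. These functions are smooth on $M$ and have a common positive lower bound. Also $\Pi f_j\to\Pi(u^p)=0$. Put $w_j=Gf_j+\Pi u-\Pi f_j$. Then $Pw_j=f_j-\Pi f_j>0$ for large $j$. By Fatou's lemma, $\liminf w_j(y_j)\ge u(y)>0$ whenever $y_j\to y$. Hence $w_j>0$ for large $j$, which is (i).
\end{proof}

\section{Blow-up analysis and the obstruction}

We turn to closed manifolds. The next proposition rules out concentration with no assumption on the sign of the Green function. By convexity, the rest of the solution enters the scaling identity at a given bubble with a favorable sign. It is therefore enough to study one bubble.

\begin{proposition}\label{prop:blow}
Let $g_j\to g$ in $C^\infty$. Let $u_j,b_j\ge0$ both solve $P_{g_j}u=u^p$, with $b_j\to0$ in $C^2$. Put $v_j=u_j-b_j$ and $T_j=\|v_j\|_{L^1}$. Suppose that $T_j\to0$ and that $v_j/T_j\to\hat v\in\ker P_g$ in $L^1$. Let $W_g(x)\ne0$. If $\hat v(x)>0$, or if $s\ge8$, then $u_j$ is bounded near $x$.
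\end{proposition}

\begin{proof}
We omit the index $j$. Put $f=Pv=u^p-b^p$. Superadditivity and convexity of the $p$-th power give $f\ge v_+^p-o(1)v_-$. Since $\int f=\int vP1=o(T)$, we get $\|f\|_1=o(T)$. Then \eqref{eq:param} gives $\sup v_-\le CT$.

Suppose that $u$ is unbounded in a small ball $B$ about $x$. Rescale at a maximum point of $d(\cdot,\partial B)^\sigma v$. The limit is a bounded, nonnegative, nontrivial solution of $(-\Delta)^ku=u^p$ on $\mathbb R^n$. Its iterated Laplacians $(-\Delta)^iu$ are nonnegative, by downward induction on $i$: each is bounded and superharmonic, and its spherical means tend to zero because it is the Laplacian of a bounded function. So the limit is positive, and it is a standard bubble by \cite[Theorem~1.3]{WX}.

We may therefore recenter at a local maximum $\xi\to\xi_\infty\in\overline B$ of $v$. Pass to the metric $g_\xi$, which preserves the hypotheses. Choose $\lambda$ so that $w=v-U_{\xi,\lambda}$ vanishes at $\xi$ together with its gradient. Then $\bar w(z)=\lambda^\sigma w(\lambda z)\to0$ locally, and $\lambda^\sigma\le C\|f\|_1=o(T)$. We have
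\[
Pw=pU^{p-1}w+\cN-\cE,\qquad \cN:=f-U^p-pU^{p-1}w\ge-o(T),
\]
where the inequality is the convexity of $v_+^p$. Testing with $Z=Z^0$ gives
\begin{equation}\label{eq:id}
\int Z\cN=\int Z\cE+\int w\cE^0 .
\end{equation}
Set
\[
\mu=\int U|\cN|,\qquad \beta=\lambda^\sigma b(\xi),\qquad \tau=\lambda^\sigma T,\qquad \Sigma=\mu+\beta+\tau+e(\lambda),\qquad \Xi=\int U^p|w| .
\]
Since $b\ge0$, we have $|\nabla b|^2\le o(1)b$. Also $\lambda^{\sigma+2}\le e(\lambda)$. Hence $\lambda^\sigma b(\lambda z)=\beta+o(\Sigma)$ on bounded sets. On such sets the rescaled $\cN$ is
\begin{equation}\label{eq:core}
p\bU^{p-1}\beta+o(|\bar w|+\Sigma).
\end{equation}
Local elliptic estimates then give $\|\bar w\|_{C^{1,1/2}(B_R)}\le C_R(\Xi+\Sigma)$.

We claim that $\Xi\le C\Sigma$. Direct integration gives $\int U^p(x)d(x,y)^{-s}dx\le CU(y)$. The part of this integral over $r(x)>R\lambda$ is at most $CR^{-2k}U(y)$. By \eqref{eq:param}, it follows that $w-K(pU^{p-1}w)$ is $O(\Sigma)$ in $L^1(U^pdx)$, and that
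\[
\int_{r>R\lambda}U^p|w|\le CR^{-2k}\Xi+C\Sigma .
\]
If $\Xi/\Sigma\to\infty$, then $\bar w/\Xi$ converges along a subsequence to a function $\varphi$ with
\[
\int\bU^p|\varphi|=1,\qquad \varphi=I(p\bU^{p-1}\varphi),\qquad \varphi(0)=0,\qquad \nabla\varphi(0)=0 .
\]
This contradicts \eqref{eq:nondeg}, and the claim follows.

Fix $R\ge2$ so large that $\int_{B_R}\bU^{p-1}\mathbf Z^0<0$. On $r<R\lambda$ use \eqref{eq:core}, where now $\bar w=O(\Sigma)$. On $r>R\lambda$ use $Z\le-cU$ and $\cN\ge-o(T)$. This gives
\[
\int Z\cN\le-c(\mu+\beta)+o(\Sigma).
\]

Next fix a small $\varrho>0$. By Lemma \ref{lem:weyl} and \eqref{eq:conv} with $a=\frac12$,
\[
\int_{r<\varrho}|\cE^0(x)|\,d(x,y)^{-s}dx\le C\varrho^3U(y).
\]
Since $\int U|Pw|\le C\Sigma$, \eqref{eq:param} gives $\int_{r<\varrho}|w\cE^0|\le C\varrho^3\Sigma$. On $r>\varrho$ we have $w/T\to\hat v$ in $L^1$, and $\lambda^{-\sigma}\cE^0\to-\sigma\alpha P(\rho_{\xi_\infty}^{-\sigma})$ uniformly. The distribution $P(\rho_{\xi_\infty}^{-\sigma})$ is its pointwise part plus $c_0^{-1}\delta_{\xi_\infty}$, and it annihilates $\hat v$. Letting $\varrho\to0$ gives $\int w\cE^0=\sigma\fa\tau\,\hat v(\xi_\infty)+o(\Sigma)$.

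Now \eqref{eq:id} becomes
\[
c(\mu+\beta)+\int Z\cE+\sigma\fa\tau\,\hat v(\xi_\infty)\le o(\Sigma).
\]
For $s\ge4$, Lemma \ref{lem:weyl} gives $\int Z\cE\ge ce(\lambda)$. For $s\le3$, both $\int Z\cE$ and $e(\lambda)$ are $o(\tau)$. For $s\ge8$ we have $\tau=o(e(\lambda))$. Under either hypothesis the left side is at least $c\Sigma$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:obstruct}
Let $k\ge2$, and let $g_*$ have the following properties.
\begin{enumerate}
\item[(a)] Its Weyl tensor vanishes nowhere.
\item[(b)] $P_{g_*}\ge0$, and $E=\ker P_{g_*}$ is spanned by two functions $\phi_1,\phi_2\ge0$ that each have a zero and satisfy $\phi_1+\phi_2=1$.
\item[(c)] Every symmetric bilinear form on $E$ is the first variation of $\int\phi P_g\phi'\,dv_g$ along some variation of $g_*$.
\end{enumerate}
Then $g_*$ is a $C^\infty$ limit of metrics with $P>0$ and $Q^{(2k)}>0$ whose conformal classes contain no metric of constant $Q^{(2k)}$. If $s\ge8$, each of these metrics has a neighborhood with the same properties.
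\end{proposition}

\begin{proof}
Here $\Pi$ and $E^\perp$ refer to $g_*$. For $g$ near $g_*$, the form of $P_g$ is coercive on $E^\perp$. For $\phi\in E$, let $\phi^g\in\phi+E^\perp$ be orthogonal to $E^\perp$ for this form. Put $B_g(\phi,\phi')=\int\phi^gP_g\phi'^g\,dv_g$. Then $\phi^g\to\phi$ smoothly as $g\to g_*$, and $P_g>0$ exactly when $B_g>0$. For every $v$,
\begin{equation}\label{eq:B}
\int(P_gv)\,\phi^g\,dv_g=B_g(\Pi v,\phi).
\end{equation}
By (c) and the inverse function theorem, there is a smooth family $g(B)$, defined for small $B$, with $g(0)=g_*$ and $B_{g(B)}=B$.

Let $\vartheta=1$ if $s\ge8$, and $\vartheta=0$ otherwise. In the basis $\phi_1,\phi_2$, fix the positive definite form
\[
B_{11}=\int\phi_1^{p+1},\qquad B_{12}=\int\phi_1^p\phi_2+\vartheta,\qquad B_{22}\ \text{large}.
\]
We consider metrics $g\to g_*$ with $B_g/\epsilon\to B$, where $\epsilon\to0^+$. They have $P_g>0$, so any constant $Q$-curvature in $[g]$ is positive. All limits below are taken along subsequences.

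\emph{Step 1: the limit of solutions.} Let $u$ solve \eqref{eq:main} for such metrics, and put $T=\|u\|_1$. By \eqref{eq:B} with $\phi=1$, we have $\int u^p=O(\epsilon T)$. Hence $T^{p-1}=O(\epsilon)$, and by elliptic estimates $u/T\to\hat u\in E$ in $L^1$. Here $\hat u=y_1\phi_1+y_2\phi_2\neq0$ with $y_1,y_2\ge0$.

By Proposition \ref{prop:blow} with $b=0$, the solutions are locally bounded on $\{\hat u>0\}$, and on all of $M$ if $s\ge8$. There $u/T\to\hat u$ locally uniformly. With $\kappa=\lim T^{p-1}/\epsilon$, \eqref{eq:B} gives
\[
B(\hat u,\phi)=\kappa\int\hat u^p\phi+\int\phi\,d\nu\qquad(\phi\in E).
\]
The measure $\nu\ge0$ is supported on $\{\hat u=0\}$, and $\nu=0$ if $s\ge8$.

If $y_1=0$, this implies $B_{12}/B_{22}\ge\int\phi_2^p\phi_1\big/\int\phi_2^{p+1}$, which is false for large $B_{22}$. If $y_1,y_2>0$, then $\nu=0$, and $y=y_2/y_1$ satisfies
\[
\frac{B_{12}+B_{22}y}{B_{11}+B_{12}y}=h(y):=\frac{\int(\phi_1+y\phi_2)^p\phi_2}{\int(\phi_1+y\phi_2)^p\phi_1}.
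\]
The function $h$ is bounded and $C^1$, and $h(0)\le B_{12}/B_{11}$. So $h(y)(B_{11}+B_{12}y)\le B_{12}+Cy$, with $C$ independent of $B_{22}$. This case is also impossible for large $B_{22}$.

Thus $y_2=0$. Taking $\phi=\phi_1$ gives $\kappa y_1^{p-1}=1$. Taking $\phi=\phi_2$ then gives $\nu(M)=y_1\vartheta$.

If $s\ge8$, this contradicts $\nu=0$. The contradiction applies to every sequence with $g\to g_*$ and $B_g/\epsilon\to B$. So for small $\epsilon$, no metric in some neighborhood of $g(\epsilon B)$ admits a solution.

If $s\le7$, put $t=\epsilon^{1/(p-1)}$. We have shown that $u/t\to\phi_1$ in $L^1$, and locally uniformly off $\mathcal Z=\{\phi_1=0\}$.

\emph{Step 2: a solution with a zero, for $s\le7$.} Let $\phi=\phi_1+y\phi_2$ with $|y|$ small, and let $g=g(\epsilon B')$ with $B'_{22}=B_{22}$. By the implicit function theorem there is $\bar b\in\phi+E^\perp$ that solves $P_g\bar b=\epsilon|\bar b|^p$ against test functions in $E^\perp$. It tends to $\phi$ in $C^2$ as $\epsilon\to0$. By \eqref{eq:B}, the two remaining equations are
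\[
B'(\phi,\phi_i)=\int|\bar b|^p\phi_i^g\,dv_g\qquad(i=1,2).
\]
At $\epsilon=y=0$ they read $B'_{11}=B_{11}$ and $B'_{12}=B_{12}$. So they determine $B'$ continuously in $(\epsilon,y)$.

At $\epsilon=0$, the minimum of $\bar b$ has the sign of $y$. We can therefore choose $y=y(\epsilon)\to0$ so that $\min\bar b=0$. For the resulting metrics $g$, the function $b=t\bar b$ is a nonnegative solution with a zero, and $b/t\to\phi_1$ in $C^2$.

\emph{Step 3: there is no positive solution.} Suppose that these metrics admit positive solutions $u$ along a sequence $\epsilon\to0$. Put $v=u-b\ne0$ and $T=\|v\|_1\to0$. Then
\[
P_gv=pb^{p-1}v+F,\qquad F\ge0 .
\]
By \eqref{eq:B} with $\phi=1$, we have $\|F\|_1=O(\epsilon T)$. So $v/T\to\hat v\in E\setminus\{0\}$ in $L^1$.

Wherever $u/t\to\phi_1$ uniformly, $F=o(\epsilon)|v|$. Hence $F/(\epsilon T)$ converges weakly to a measure $\nu_1\ge0$ supported on $\mathcal Z$, and
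\[
D(\hat v,\phi):=B(\hat v,\phi)-p\int\phi_1^{p-1}\hat v\phi=\int\phi\,d\nu_1\qquad(\phi\in E).
\]
We have $D(\phi_1,\phi_1)<0$, so $D$ has signature $(1,1)$ for large $B_{22}$. Since $D(\hat v,\phi_1)=0$, it follows that $\int\hat v\,d\nu_1=D(\hat v,\hat v)>0$.

The function $\hat v$ is constant on $\mathcal Z$, so it is positive there. By Proposition \ref{prop:blow}, $u$ is bounded near $\mathcal Z$ as well. Then $u/t\to\phi_1$ uniformly on $M$, so $\nu_1=0$. This is a contradiction.

\emph{Step 4: positive $Q$-curvature.} Both numbers $B(1,\phi_i)$ are positive. By (b), there is a smooth $q>0$ with $\int q\phi_i=B(1,\phi_i)$ for $i=1,2$. Let $P_gw=\epsilon q$. By \eqref{eq:B}, $\Pi w\to1$. By coercivity on $E^\perp$ and elliptic regularity, $w\to1$ smoothly. The metrics $w^{4/s}g$ have all the stated properties.
\end{proof}

\section{The product family and proof of the second theorem}

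Let $k=3$ and $m=n-2\in\{5,\dots,12\}$. Let $A$ be the Schouten tensor, and put $J=\operatorname{tr}A$, $a_2=|A|^2$ and $a_3=\operatorname{tr}A^3$. When $A$ is parallel, the Bach tensor is $B=nA^2-a_2g$ and $Q^{(4)}=\frac n2J^2-2a_2$. The formulas of Chen and Hou \cite{CH} (see also \cite[Section~2]{GLW}) reduce to
\begin{align*}
-P_6&=\Delta^3+2\Delta\,d^*T_2d+\tfrac m2J\Delta^2+d^*T_4d-\tfrac{n-6}2Q^{(6)},\qquad T_2=mJg-8A,\\
T_4&=\big(4(n-4)a_2-\tfrac{3m^2-16}4J^2\big)g+8mJA-48A^2-\tfrac{16}{n-4}B,\\
Q^{(6)}&=8(J^3-3Ja_2+2a_3)+\tfrac{16}{n-4}\langle B,A\rangle-4(n-6)Ja_2+\tfrac{n^2-36}4J^3 .
\end{align*}

Consider a product of three closed surfaces $S_i$, of constant curvatures $\kappa_i$, with a flat torus of dimension $n-6$. Take a product of Laplace eigenfunctions with eigenvalue $x_i$ on $S_i$ and total eigenvalue $y$. Its $P_6$-eigenvalue is
\begin{equation}\label{eq:symbol}
y^3+\gamma_2y^2+\gamma_1y+\gamma_0-\frac{16}my\sum\kappa_ix_i+\sum\kappa_i\big(q\kappa_i-(8+2q)J\big)x_i,
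\end{equation}
where
\begin{gather*}
q=\frac{64(m-1)}{(m-2)m^2},\qquad \gamma_2=\Big(\frac{3m}2+\frac{16}m\Big)J,\qquad
\gamma_1=\Big(\frac{3m^2+16}4+q\Big)J^2-\frac{4(m^2-4m+8)}{m-2}a_2,\\
\gamma_0=\frac{m(m-4)}2\Big(\frac{m+4}4J^3-\frac{4m}{m-2}Ja_2+\frac{32}{m-2}a_3\Big).
\end{gather*}

\begin{lemma}\label{lem:numbers}
There are $\kappa_1>\kappa_2>0>\kappa_3$ for which $J=1$, $\gamma_0=\gamma_1=0$ and $Q^{(4)}>0$. Near this point, $(J,\gamma_0,\gamma_1)$ are local coordinates on the space of curvatures.
\end{lemma}

\begin{proof}
When $J=1$ we have
\[
\sum\kappa_i=m+1,\qquad m^2a_2=2\sum\kappa_i^2-3m-2,\qquad m^3a_3=2\sum\kappa_i^3-6\sum\kappa_i^2+5m+4 .
\]
The equations $\gamma_1=\gamma_0=0$ determine $a_2$ and $a_3$. Hence they determine the rational cubic
\[
\pi(z)=\prod(z-\kappa_i)=z^3-(m+1)z^2+e_2z-e_3 .
\]
The values, rounded, are as follows.
\[
\begin{array}{c|rrrrrrrr}
n&7&8&9&10&11&12&13&14\\\hline
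a_2&1.509&1.661&1.824&1.994&2.168&2.345&2.524&2.704\\
e_2&4.32&4.55&3.91&2.10&-1.15&-6.12&-13.09&-22.35\\
e_3&-8.31&-14.65&-23.06&-32.50&-40.75&-44.08&-36.94&-11.65\\
\pi(3)&-5.7&-7.7&-10.2&-15.2&-25.7&-46.3&-83.3&-145.4
\end{array}
\]
In each case $\pi(0)>0>\pi(3)$, so the roots are real and distinct and have the stated signs. Also $a_2<n/4$, so $Q^{(4)}>0$. Power sums are local coordinates at distinct roots, and $(J,\gamma_1,\gamma_0)$ is a triangular change of those coordinates.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:B}}]
Take $S_1$ and $S_2$ to be real projective planes. Take $S_3$ to be a hyperbolic surface with a free isometric involution $\iota$. Let $F=S_1\times S_2\times S_3\times T^{n-7}$, where the flat torus is fixed. For small $\nu>0$, Lemma \ref{lem:numbers} lets us adjust the curvatures so that
\[
J=1,\qquad \gamma_0=0,\qquad \gamma_1=-\nu^2(\nu^2+\gamma_2).
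\]
Let $(M,g_*)$ be the quotient of $F\times\mathbb R/(2\pi\nu^{-1}\mathbb Z)$ by the free involution that acts as $\iota$ on $S_3$ and as $\theta\mapsto-\theta$ on the circle. We check the hypotheses of Proposition \ref{prop:obstruct}.

(a) On the tangent plane of $S_1$, the Weyl tensor has sectional component $\kappa_1(1-2/m)+2/m>0$.

(b) The eigenfunctions that are constant on $F$ are $\cos(l\nu\theta)$, with $y=l^2\nu^2$. By \eqref{eq:symbol} their eigenvalues are $y(y-\nu^2)(y+\nu^2+\gamma_2)$. These vanish for $l=0,1$ and are positive for $l\ge2$.

For all other eigenfunctions, $y$ is bounded below independently of $\nu$. The terms of \eqref{eq:symbol} that involve $\kappa_3$ are nonnegative. For $i=1,2$, either $x_i=0$ or $x_i\ge6\kappa_i$, so $\kappa_ix_i\le x_i^2/6$. Since $m\ge5$, $q<\frac72$ and $\gamma_2>10$, the eigenvalue \eqref{eq:symbol} is at least $\frac7{15}y^3+\gamma_1y$. This is positive for small $\nu$. Thus (b) holds with $\phi_{1,2}=\frac12(1\pm\cos\nu\theta)$.

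(c) By Lemma \ref{lem:numbers}, some constant combination $h_0$ of the three surface metrics changes $\gamma_0$ at a nonzero rate $\dot\gamma_0$. Consider the variation $a(\theta)h_0$. By local homogeneity, the first variation of $P_6$ acts on functions of $\theta$ as $\sum b_{ij}a^{(i)}\partial_\theta^j$. The coefficients are constants, bounded as $\nu\to0$, and $b_{00}=\dot\gamma_0$.

Take $a=\cos(l\nu\theta)$ with $l=0,1,2$. After division by the volume, the induced form on $E$ is $\dot\gamma_0$ times the mean of $a\phi\phi'$, plus $O(\nu)$. The products $\phi\phi'$ span the same space as these three functions $a$. So the three forms are independent for small $\nu$, which proves (c).

Proposition \ref{prop:obstruct} now gives metrics $g$ arbitrarily close to $g_*$ with $P_{6,g}>0$ and $Q^{(6)}_g>0$, and with no conformal metric of constant $Q^{(6)}$. The inequalities $Q^{(2)}>0$ and $Q^{(4)}>0$ hold for $g_*$, and hence for $g$. They imply $P_{2,g}>0$, and $P_{4,g}>0$ by \cite[Proposition~2.3]{GM}. For $n=14$ we have $s=8$, so the conclusion holds on a neighborhood of $g$.
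\end{proof}

\end{document}
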